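# Stability and loss of trimer binding in SU(3) Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-body binding in a three-component Fermi gas at a narrow Feshbach resonance, without approximating the medium. We prove that the ground-state energy of $N$ atoms is at least $-CN/(mr_{\rm e}^2)$, where $r_{\rm e}$ is the effective range, uniformly in the volume and the ultraviolet cutoff. The gas is therefore thermodynamically stable in spite of the Efimov effect. At unitarity, its exact energy per three atoms is negative at low density and changes sign at a unique finite density. At high density, the energy needed to add three atoms is asymptotic to $4.09\,\varepsilon_{\rm F}(k_{\rm F}|r_{\rm e}|)^{-5/4}$, and the fraction of atoms in trimers or Cooper triples tends to zero. The change of sign persists at temperatures of the order of the Fermi temperature.

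## 1 Introduction

Atomic Fermi gases with three internal states offer a tunable setting in which pairing competes with three-body binding, as it does in dense quark matter. For resonant contact interactions, three distinguishable atoms form Efimov trimers [1] whose energies are unbounded below. At a narrow Feshbach resonance, the length $R_*=-r_{\rm e}/2$ removes this collapse [2]. The lowest trimer at unitarity then has energy $E_3^{\rm V}=-0.01385/(mR_*^2)$ [3,4]. On this basis, Nishida proposed a phase diagram connecting a trimer gas to a color superfluid [3].

The effect of a Fermi sea on trimers has been studied by inserting Pauli-blocking factors into the Skorniakov-Ter-Martirosian (STM) equation [5,6]. Tajima and Naidon combined this approach with the many-body $T$-matrix approximation (TMA) and found that binding disappears near $r_{\rm e}k_{\rm F}\simeq-0.17$ on the superfluid critical line [7]. They later extended the calculation to a phase diagram [4]. These calculations omit the feedback of trimers on the medium, and a consistent treatment of two-body and three-body correlations was left open in both papers.

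The proposed phase diagrams also presuppose that $R_*$ prevents the collapse of arbitrarily many atoms. This is not obvious, since closed-channel molecules are bosons and can accumulate without limit. For two components with contact interactions, Moser and Seiringer proved stability of the $N+1$ system [8], and Goto recently treated arbitrary particle numbers [9]. Goto's proof uses reflection positivity between the two species. We know of no corresponding result for three components in three dimensions.

In this paper, we prove stability of the two-channel model and establish the loss of binding for its full many-body Hamiltonian. We also prove that the mean-field energy, expected to be exact at high density [3,10], is indeed the leading term. Our main tool is an inequality that eliminates short distances. It builds on heat-kernel representations and completions of squares, used for repulsive fermions in Ref. [11], and on the separation of slow and fast boson modes familiar from the polaron problem [12]. The main new step controls the attractive atom-molecule exchange responsible for the Efimov effect. We set $\hbar=k_{\rm B}=m=1$.

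## 2 Formulation

We regularize the model on the lattice $\ell\mathbb Z^3$. We write $\int_x=\ell^3\sum_x$, and $\int_p=\int d^3p/(2\pi)^3$ over the Brillouin zone. The dispersion $\varepsilon_p=\ell^{-2}\sum_\alpha(1-\cos\ell p_\alpha)$ lies between $2p^2/\pi^2$ and $p^2/2$.

Let $\psi_i$ ($i=1,2,3$) annihilate atoms and $\phi_{ij}=-\phi_{ji}$ annihilate molecules. For a function $h$ of the dispersion, put $\mathcal N[h]=\sum_i\int_x\psi_i^\dagger h(\varepsilon)\psi_i$. The Hamiltonian at $1/a=0$ is

$$
H=\mathcal N[\varepsilon]+K_{\rm B}+\nu N_{\rm B}+\frac g2\sum_{i,j}\int_x\left(\phi_{ij}\psi_i^\dagger\psi_j^\dagger+{\rm H.c.}\right),\tag{1}
$$

$$
g^2=\frac{4\pi}{R_*},\qquad \nu=g^2\int_p\frac1{2\varepsilon_p}.\tag{2}
$$

Here $N_{\rm B}$ counts molecules and $K_{\rm B}$ is their kinetic energy, with dispersion $\varepsilon_q/2$. The conserved atom number is $N=N_{\rm F}+2N_{\rm B}$, where $N_{\rm F}=\mathcal N[1]$ counts open-channel atoms. At fixed $N$ and $\ell$, these operators are bounded.

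We confine the gas by restricting to states supported in a cube of volume $V$. On such states the Pauli principle gives

$$
\mathcal N[h]\le 3V\int_p h(\varepsilon_p)\qquad(h\ge0).\tag{3}
$$

Energy is additive for products of states with definite atom numbers in disjoint regions. By the standard subadditivity argument [13], the ground-state energy density $e_\ell(n)$ and the free energy density exist as $V\to\infty$ and are convex in $n=N/V$. We write $n=k_{\rm F}^3/(2\pi^2)$ and $\varepsilon_{\rm F}=T_{\rm F}=k_{\rm F}^2/2$.

The bounds below show that $e_\ell$ is locally bounded uniformly in $\ell$, so it converges along subsequences $\ell\to0$. We denote any such limit by $e(n)$. All results hold for every choice. We define

$$
\bar E_3=3e(n)/n,\qquad E_3^{\rm M}=3e'(n),\tag{4}
$$

with either one-sided derivative. These are the mean energy per three atoms and the energy cost of adding three atoms, both measured from the vacuum threshold. They are thermodynamic counterparts of the in-medium STM energy. By convexity, both are nondecreasing in $n$, and $\bar E_3\le E_3^{\rm M}$.

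The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to numerical constants. These constants, also written $C$, are independent of $N$, $V$, $\ell$, $g$ and the state.

### Smoothing the atomic field

For $t>0$, define $u_i=e^{-t\varepsilon}\psi_i$ and $\chi_i=\varepsilon u_i=-\partial_tu_i$. At a given site, $\{u_i,u_j^\dagger\}=\rho_t\delta_{ij}$, and

$$
\|u_i\|^2=\rho_t=\int_pe^{-2t\varepsilon_p}\asymp\min(t^{-3/2},\ell^{-3}),\qquad
\|\chi_i\|^2\lesssim \frac{\rho_{t/2}}{t^2}\lesssim\frac{\rho_t}{t^2}.\tag{5}
$$

Let $I_t$ be the last term of Eq. (1) with $\psi$ replaced by $u$, and put

$$
K_t=\mathcal N[\varepsilon e^{-2t\varepsilon}],\qquad \nu_t=g^2\int_t^\infty\rho_s\,ds .
$$

Then $H=K_{\rm B}+K_0+I_0+\nu_0N_{\rm B}$, and $\nu_t\asymp g^2t^{-1/2}$ for $t\ge\ell^2$. We introduce

$$
X_i=\sum_j\phi_{ij}u_j^\dagger,\qquad A_i=\chi_i+\frac g2X_i,\qquad 
w(\phi)=\sum_{i,j,k}\phi_{ij}^\dagger u_k^\dagger u_j\phi_{ik}.
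$$

Suppressed color indices are summed, with $i<j$ for molecules. Anticommutation gives $X^\dagger X=2\rho_t\phi^\dagger\phi-w(\phi)$. Hence

$$
\begin{aligned}
-\frac{d}{dt}(K_t+I_t+\nu_tN_{\rm B})
&=\int_x\left[2\chi^\dagger\chi+g(\chi^\dagger X+X^\dagger\chi)+g^2\rho_t\phi^\dagger\phi\right]\\
&=\int_x\left[2A^\dagger A+\frac{g^2}2w(\phi)\right].
\end{aligned}
$$

Integration up to $t=\tau$ yields the exact identity

$$
H=M_\tau+I_\tau+\frac{g^2}2\int_0^\tau dt\int_xw(\phi),\tag{6}
$$

where

$$
M_\tau=K_{\rm B}+K_\tau+\nu_\tau N_{\rm B}+S_\tau,\qquad S_\tau=2\int_0^\tau dt\int_xA^\dagger A .
$$

Every term of $M_\tau$ is nonnegative, and the divergent part of $\nu$ has been absorbed into $S_\tau$. The exchange term $w$, however, is attractive when an atom and a molecule form a color singlet. The following inequality controls it.

**Proposition.** Let $G_\tau=\mathcal N[r]$ with $r(\varepsilon)=\min(\varepsilon,\tau^{-11/21}\varepsilon^{10/21})$. If $\tau\ge\ell^2$ and $g^4\tau$ is smaller than a numerical constant, then

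$$
G_\tau\lesssim M_\tau,\tag{7}
$$

$$
H\ge\left[1-C(g^4\tau)^{1/32}\right]M_\tau+I_\tau.\tag{8}
$$

*Proof.* Choose the unit of length so that $g=1$. Fix a normalized $N$-atom state $\Psi$, and write $|O|^2=\|O\Psi\|^2$, summed over the colors of $O$.

*Step 1: fast atoms.* Considering $\tau\varepsilon\le1$ and $\tau\varepsilon>1$ separately gives

$$
r(\varepsilon)\lesssim\varepsilon e^{-2\tau\varepsilon}+\int_0^\tau(t/\tau)^{11/21}\varepsilon^2e^{-2t\varepsilon}\,dt .
$$

Moreover, $\langle\mathcal N[\varepsilon^2e^{-2t\varepsilon}]\rangle=\int_x|\chi|^2$ and $|\chi|^2\lesssim|A|^2+\rho_t|\phi|^2$. Since

$$
\int_0^\tau(t/\tau)^{11/21}t^{-3/2}\,dt=42\,\tau^{-1/2}\lesssim\nu_\tau,
$$

Eq. (7) follows.

*Step 2: slow molecules.* Fix $t\le\tau$ and a site $x$. Split $\phi=\beta+d$, where $\beta$ contains the momenta $|q|\le Q=t^{-7/16}$. Put

$$
\kappa=[\beta_{12}(x),\beta_{12}^\dagger(x)]\le Q^3,\qquad \delta=t\sqrt\kappa\le t^{11/32}.
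$$

Either this momentum ball covers the Brillouin zone and $d=0$, or $\kappa\asymp Q^3$.

The operators $N_\beta=\beta^\dagger\beta/\kappa$ and $N_u=u^\dagger u/\rho_t$ are commuting occupation numbers, with $N_u\le3$. Let $\Pi$ project onto $N_\beta\ge1$, and put $Y_i=\sum_j\beta_{ij}u_j^\dagger$. The commutation relations give

$$
Y^\dagger Y=2\rho_t\beta^\dagger\beta-w(\beta),\qquad YY^\dagger=w(\beta)+2\kappa u^\dagger u.\tag{9}
$$

Both operators commute with $N_\beta$ and $N_u$, and $w(\beta)=\Pi w(\beta)\Pi$.

By the Cauchy-Schwarz inequality, $|\langle w(\phi)-w(\beta)\rangle|\lesssim|u\beta||ud|+|ud|^2$. Using Eq. (9) and $|ud|^2\le3\rho_t|d|^2$, we obtain

$$
\langle w(\phi)\rangle\ge|Y^\dagger\Pi|^2-2\kappa|u\Pi|^2-C\delta|u\beta|^2-C\frac{\rho_t}\delta|d|^2.\tag{10}
$$

*Step 3: the mixed term $|u\beta|^2$.* Let $P$ project onto the states with both $N_\beta\ge2$ and $N_u\ge1$. Separating $N_\beta=1$ from $N_\beta\ge2$ gives

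$$
|u\beta|^2\le\kappa|u\Pi|^2+3\rho_t|\beta P|^2.\tag{11}
$$

Adding the two identities in Eq. (9) and using $P\le\Pi$ gives

$$
2\rho_t|\beta P|^2\le|YP|^2+|Y^\dagger\Pi|^2.\tag{12}
$$

Since $P$ commutes with $Y^\dagger Y$, we have $|YP|^2=\sum_i\langle Y_iP\Psi,Y_i\Psi\rangle$. In the second factor we substitute

$$
Y_i=2A_i-2\chi_i-\sum_jd_{ij}u_j^\dagger .
$$

The first and last terms contribute at most $C|YP|(|A|+\sqrt{\rho_t}\,|d|)$.

For the middle term, the key observation is that $Y_i^\dagger$ anticommutes with $\chi_i$. Thus

$$
\langle Y_iP\Psi,\chi_i\Psi\rangle
=-\langle\chi_i^\dagger P\Psi,Y_i^\dagger\Psi\rangle
=-\langle\chi_i^\dagger P\Psi,Y_i^\dagger\Pi\Psi\rangle .
$$

The last equality holds because $\chi_i^\dagger P\Psi$ has $N_\beta\ge2$, while $Y_i^\dagger$ raises $N_\beta$ by one. Equation (5) and $\rho_t\|P\Psi\|^2\le|u\Pi|^2$ imply $|\chi^\dagger P|\lesssim|u\Pi|/t$. Therefore

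$$
|YP|^2\lesssim|A|^2+\rho_t|d|^2+t^{-1}|u\Pi|\,|Y^\dagger\Pi|.
$$

With Eqs. (11) and (12), this becomes

$$
\delta|u\beta|^2\lesssim\delta\left(\kappa|u\Pi|^2+|A|^2+\rho_t|d|^2+|Y^\dagger\Pi|^2\right)+\sqrt\kappa\,|u\Pi|\,|Y^\dagger\Pi| .
$$

We insert this in Eq. (10) and apply Young's inequality to the last product. For small $\tau$, the positive term $|Y^\dagger\Pi|^2$ absorbs all other terms containing $Y^\dagger$. We are left with

$$
-\langle w(\phi)\rangle\lesssim\delta|A|^2+\frac{\rho_t}{\delta}|d|^2+\kappa|u\Pi|^2.\tag{13}
$$

*Step 4: integration over $x$ and $t$.* The first term of Eq. (13) contributes at most $\tau^{11/32}\langle S_\tau\rangle$.

For the second, we use $\int_x|d|^2\lesssim Q^{-2}\langle K_{\rm B}\rangle$. Whenever $d\neq0$, we have $\rho_t/(\delta Q^2)\lesssim t^{-31/32}$. The contribution is thus at most $C\tau^{1/32}\langle K_{\rm B}\rangle$.

For the third, let $s=t^{21/32}\ge t$ and $v=e^{-s\varepsilon}\psi$. Since $\kappa\Pi\le\beta^\dagger\beta$,

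$$
\kappa|u\Pi|^2\le2Q^3|u-v|^2+6\rho_s|\beta|^2.
$$

As $\rho_s\lesssim t^{-63/64}$, the last term integrates to at most $C\tau^{1/64}\langle N_{\rm B}\rangle$. Furthermore, $(e^{-t\varepsilon}-e^{-s\varepsilon})^2\le\min(1,s\varepsilon)$, and

$$
\int_0^\tau t^{-21/16}\min(1,t^{21/32}\varepsilon)\,dt
\lesssim\min(\tau^{11/32}\varepsilon,\varepsilon^{10/21})\le\tau^{11/32}r(\varepsilon).
$$

The term containing $u-v$ therefore contributes at most $C\tau^{11/32}\langle G_\tau\rangle$.

By Eq. (7) and $\nu_\tau\gtrsim1$, the sum of these contributions is at most $C\tau^{1/32}\langle M_\tau\rangle$. Equation (6) now gives Eq. (8). ∎

## 3 Results

### Stability

**Theorem 1.** There is a numerical constant $C$ such that, for all $N$, all volumes and all $\ell\le R_*/C$,

$$
H\ge-CN/R_*^2.\tag{14}
$$

*Proof.* Choose $\tau_0={\rm const}\times R_*^2$ so small that the proposition applies and the bracket in Eq. (8) is at least $1/2$. For $\ell^2\le\tau\le\tau_0$,

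$$
|\langle I_\tau\rangle|\le Cg\sqrt{\rho_\tau}\int_x|\phi||u|
\le\frac{\nu_\tau}4\langle N_{\rm B}\rangle+\frac{C'}\tau\langle\mathcal N[e^{-2\tau\varepsilon}]\rangle .
$$

We bound the last expectation either by $N$ or by Eq. (3). This gives

$$
H\ge\tfrac14M_\tau-C\min\left(N\tau^{-1},V\tau^{-5/2}\right).\tag{15}
$$

Taking $\tau=\tau_0$ proves the claim. ∎

The same proof applies to any fixed number $N_{\rm c}$ of colors. One replaces $2\kappa$ by $(N_{\rm c}-1)\kappa$ in Eq. (9) and uses $N_u\le N_{\rm c}$. A finite scattering length adds only $-N_{\rm B}/(aR_*)$ to $H$. Stability therefore holds for every $N_{\rm c}$ and every value of $1/a$.

### Loss of binding

**Theorem 2.** As $n\to0$, both $\bar E_3$ and $E_3^{\rm M}$ tend to a finite limit $E_*\le E_3^{\rm V}$. There is a unique $x_{\rm c}$, with $0.045<x_{\rm c}<\infty$, such that

$$
\bar E_3<0\quad\text{for }0<k_{\rm F}|r_{\rm e}|<x_{\rm c},\qquad
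\bar E_3>0\quad\text{for }k_{\rm F}|r_{\rm e}|>x_{\rm c}.
$$

The addition energy $E_3^{\rm M}$ changes sign at a nonzero value of $k_{\rm F}|r_{\rm e}|$ no larger than $x_{\rm c}$.

*Proof.* For an upper bound, we place one trimer in each cell of a partition of space.

Fix $E\in(E_3^{\rm V},0)$ and take one atom of each color. Given an atom-molecule amplitude $\xi$, choose the three-atom amplitude $-(K_0-E)^{-1}I_0\xi$. The expectation of $H-E$ is then the lattice STM quadratic form of $\xi$.

The continuum form has a null vector at $E=E_3^{\rm V}$ and zero total momentum [3,4], and it decreases strictly with $E$. At our value of $E$ it is therefore negative for some bounded $\xi$ with compact momentum support and a small spread of total momentum.

For this $\xi$, the lattice form converges to the continuum form by dominated convergence, as in Proposition 3.1 of Ref. [9]. Indeed, the exchange denominators are at least $|E|$. On the support of $\xi(q,p)$, the loop integrand

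$$
\frac1{2\varepsilon_k}-\frac1{\varepsilon_{k+q/2}+\varepsilon_{k-q/2}+\varepsilon_p-E}
$$

is bounded by a multiple of $k^{-2}(1+k^2)^{-1}$, uniformly in $\ell$. Hence a three-atom state with energy below $E$ exists for all small $\ell$.

Multiply this state by $F_z=\prod_{i=1}^3\zeta(x_i-z_i)$, where $\zeta$ is the normalized continuum Dirichlet ground state of a cube of side $L$. In a molecular component, we set the two corresponding coordinates equal. Then $F_z$ commutes with $I_0$, and $\int d^9z\,F_z^2=1$.

Averaging over $z$ multiplies each atomic hopping amplitude by an overlap between $1-\pi^2\ell^2/(2L^2)$ and $1$. Molecular hopping amplitudes are multiplied by its square. The energy cost is at most $3\pi^2/(2L^2)$ per particle. For some $z$, the localized state thus has energy at most $E+9\pi^2/(2L^2)$.

Groups of atoms whose cubes do not overlap do not interact and can be translated separately. The state can therefore be placed in a cube of side $3L+O(\ell)$. Filling space with copies gives $n=1/(9L^3)$ as $\ell\to0$. Letting $E\downarrow E_3^{\rm V}$, we find

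$$
\bar E_3\le E_3^{\rm V}+9\pi^2\left(\frac9{2\pi^2}\right)^{2/3}\varepsilon_{\rm F}\le E_3^{\rm V}+53\,\varepsilon_{\rm F}.\tag{16}
$$

This is negative for $k_{\rm F}|r_{\rm e}|\le0.045$.

For a lower bound, note that $\tau r(\varepsilon)\ge1$ when $\tau\varepsilon\ge1$. Equations (3) and (7) give

$$
N_{\rm F}\lesssim\tau M_\tau+V\tau^{-3/2}.\tag{17}
$$

Also $N_{\rm B}\le M_\tau/\nu_\tau$. At $\tau=\tau_0$, it follows that $N\lesssim R_*^2M_{\tau_0}+V/R_*^3$. Equation (15) then yields

$$
e(n)\ge\frac{n}{CR_*^2}-\frac C{R_*^5},\tag{18}
$$

which is positive for large $nR_*^3$.

A convex function with $e(0)=0$ that is first negative and later positive has exactly one positive zero. This defines $x_{\rm c}$. The monotone function $\bar E_3$ has a finite limit $E_*\le E_3^{\rm V}$ by Eqs. (14) and (16). Finally, convexity gives

$$
\bar E_3(n)\le E_3^{\rm M}(n)\le2\bar E_3(2n)-\bar E_3(n),
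$$

which proves the statements about $E_3^{\rm M}$. ∎

### High density

**Theorem 3.** As $k_{\rm F}R_*\to\infty$,

$$
\frac{E_3^{\rm M}}{\varepsilon_{\rm F}}\sim\frac{6\sqrt2\,\Gamma(3/4)^2}{\pi^{7/4}}(k_{\rm F}R_*)^{-5/4}\simeq4.09\,(k_{\rm F}|r_{\rm e}|)^{-5/4},\tag{19}
$$

and $\bar E_3\sim\frac45E_3^{\rm M}$. In ground states, with $V\to\infty$ and then $\ell\to0$,

$$
\limsup\frac{\langle N_{\rm F}\rangle}{N}\lesssim(k_{\rm F}R_*)^{-3/4}.\tag{20}
$$

*Proof.* Put $\Delta^2=g^2n/2=k_{\rm F}^3/(\pi R_*)$, and define

$$
J_\tau(D)=\int_pe^{-2\tau\varepsilon_p}\left[\varepsilon_p-\sqrt{\varepsilon_p^2+D^2}+\frac{D^2}{2\varepsilon_p}\right].
$$

The integrand is nonnegative. In the continuum, a beta-function integral gives

$$
J_0(D)=c_0D^{5/2},\qquad c_0=\frac{2\sqrt2\,\Gamma(3/4)^2}{5\pi^{5/2}}.
$$

*Upper bound.* Take a molecular coherent state with $g\phi_{12}=\Delta$, together with the BCS ground state of the atoms in this field. Restricting it to the box changes its energy by a surface term. Its energy density is $J_0(\Delta)$ and its mean atom density is at least $n$. Since $e_\ell$ is convex and $e_\ell(n)/n$ is nondecreasing, $e_\ell(n)\le J_0(\Delta)$. Hence, at every density,

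$$
e(n)\le c_0\Delta^{5/2}.\tag{21}
$$

We now choose $\tau=1/\Delta$, which is below $\tau_0$ at high density. Equation (15) gives $\langle M_\tau\rangle\lesssim V\Delta^{5/2}$ in a ground state. Equation (17) then gives $\langle N_{\rm F}\rangle\lesssim V\Delta^{3/2}$, which is Eq. (20).

*Lower bound.* Use units in which $\Delta=1$. The limit becomes $g\to0$ with $n=2/g^2$. Put $\lambda=5c_0/4$, and fix $\tau$ so small that $\alpha_\tau=\nu_\tau/g^2>\lambda+1$. Constants may now depend on $\tau$. Equations (3), (8) and (17) imply

$$
H-\frac{\lambda g^2}2N\ge\frac12K_{\rm B}+K_\tau+I_\tau+(\alpha_\tau-\lambda-o(1))g^2N_{\rm B}-o(1)V,\tag{22}
$$

where $o(1)\to0$ as $g\to0$, uniformly in $\ell$ and $V$.

We use a cell and coherent-state argument like that of Ref. [12]. Divide the box into cubes of side $L$, and let $\bar\phi$ be the cell average of $\phi$. The Poincaré inequality gives $\int_x|\phi-\bar\phi|^2\lesssim L^2\langle K_{\rm B}\rangle$. Replacing $\phi$ by $\bar\phi$ in $I_\tau$ therefore costs at most

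$$
CgL\sqrt{V\langle K_{\rm B}\rangle}\le\tfrac12\langle K_{\rm B}\rangle+C'g^2L^2V.
$$

Also $N_{\rm B}\ge\int_x\bar\phi^\dagger\bar\phi$.

Only three molecular modes per cell remain. Putting them in antinormal order costs $O(g^2L^{-3})V$. The coherent-state resolution of the identity then bounds the operator below by its infimum over classical fields $D_{ij}=g\bar\phi_{ij}$ that are constant in each cell.

For such fields, the atomic part is

$$
\frac12\int_x\Big[u^\dagger\chi+\sum_{i,j}D_{ij}u_i^\dagger u_j^\dagger+{\rm H.c.}\Big],\qquad t=\tau .
$$

At fixed $\tau$, the kernels defining $u$ and $\chi$ are bounded and decay exponentially, uniformly for $\ell^2\le\tau$. Sites outside the box thus contribute only a surface term. Within each cell, we replace the kernels by their periodic versions on that cell. The norm of a smeared fermion operator equals the $L^2$ norm of its kernel, so this costs at most $CL^{-1}\int_x(1+|D|^2)$.

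The cells are now independent periodic BCS problems. A color rotation brings the field to $D_{12}=|D|$, $D_{13}=D_{23}=0$. The lowest energy of a cell is then

$$
\sum_pe^{-2\tau\varepsilon_p}\left[\varepsilon_p-\sqrt{\varepsilon_p^2+|D|^2}\right].
$$

Replacing the sum by an integral costs $O((1+|D|)/L)$ per volume.

Since $J_\tau(D)-\lambda D^2\ge D^2-CD$, the minimizing fields stay bounded when these errors are small. We take $V\to\infty$, $\ell\to0$, $g\to0$ and $L\to\infty$, in that order, and obtain

$$
\liminf_{g\to0}\,(e-\lambda)\ge\inf_{D\ge0}\left[J_\tau(D)-\lambda D^2\right].
$$

As $\tau\downarrow0$, $J_\tau$ increases to $c_0D^{5/2}$ locally uniformly, and the minimizers remain bounded. The right side therefore tends to $c_0-\lambda$, attained at $D=1$.

With Eq. (21), this proves $e(n)\sim c_0\Delta^{5/2}\propto n^{5/4}$. Bounding the derivative of the convex function $e$ by difference quotients gives $e'\sim5e/(4n)$, and hence Eq. (19). ∎

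Equation (20) bears on the question raised in Ref. [7] of whether trimers survive as positive-energy Cooper triples. A closed-channel molecule contains two atoms, so every three-atom cluster contains at least one open-channel atom. Whatever their wave functions and energies, disjoint triples can therefore hold at most a fraction $3\langle N_{\rm F}\rangle/N=O((k_{\rm F}R_*)^{-3/4})$ of the atoms in the ground state.

### Finite temperature

Let $U$ and $\mu$ be the internal energy and chemical potential in equilibrium, with the same limits understood.

**Theorem 4.** For $k_{\rm F}|r_{\rm e}|>x_{\rm c}$, one has $U/N>0$ at every temperature. For any fixed $\theta$, both $3U/N$ and $3\mu$ tend to $E_*\le E_3^{\rm V}$ as $n\to0$, uniformly for $T\le\theta T_{\rm F}$.

*Proof.* The first statement follows from $U\ge E_0$, where $E_0$ is the ground-state energy.

For the second, set $R_*=1$, take $n$ small, and define $W=K_{\rm B}+G_{\tau_0}+|\ln n|\,N$ on the Fock space of the box. This is a one-body operator. Jensen's inequality for the one-particle traces gives

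$$
\ln{\rm Tr}\,e^{-W}\lesssim V\int_p\left(ne^{-r(\varepsilon_p)}+n^2e^{-\varepsilon_p/2}\right)\lesssim nV .
$$

The entropy satisfies $\mathcal S\le\langle W\rangle+\ln{\rm Tr}\,e^{-W}$. Equations (7) and (15) therefore imply $\mathcal S\le CU+C'N|\ln n|$.

The Gibbs variational principle gives $U-T\mathcal S\le E_0\le U$, and the BCS trial state gives $E_0\lesssim N$. For small $T$, it follows that $\mathcal S\lesssim N|\ln n|$. Thus the internal and free energies per atom both differ from $e(n)/n$ by $O(T|\ln n|)$. This error vanishes as $n\to0$ with $T\le\theta T_{\rm F}$.

Finally, convexity of the free energy density $f$ at fixed $T$ gives $f(n)/n\le\mu\le[f(2n)-f(n)]/n$. Both bounds tend to $E_*/3$. ∎

The energy therefore changes sign along every curve with bounded $T/T_{\rm F}$, including the critical line of Ref. [7]. Along such a curve, the exact $\mu/\varepsilon_{\rm F}$ tends to $-\infty$ at low density, whereas its TMA value is positive. In that limit, the TMA background is not the equilibrium state.

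## 4 Summary

We have proved that the three-component Fermi gas at a narrow Feshbach resonance is thermodynamically stable, uniformly in the ultraviolet cutoff. The same holds for any fixed number of colors. For the unitary SU(3) gas, the loss of binding indicated by in-medium STM calculations is a property of the full Hamiltonian: the ground-state energy changes sign at a unique finite density. We have also obtained the exact leading addition energy at high density and shown that the fraction of atoms in triples vanishes there.

Several questions remain. We have not evaluated the constants in Eq. (18), so our bounds do not locate the threshold accurately or test the value $0.17$, which refers to the pole of an approximate three-body equation. We have not proved uniqueness of the limit $\ell\to0$ at intermediate densities. It also remains to show that $E_*=E_3^{\rm V}$, which would mean that no larger cluster or liquid is more strongly bound per atom than the Efimov trimer.
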